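\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}} \def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\G{\Gamma}
\def\p{\partial} \def\ls{\lesssim} \def\gs{\gtrsim}
\def\la{\langle} \def\ra{\rangle}
\def\ve{\varepsilon} \def\ep{\epsilon} \def\vk{\varkappa} \def\s{\sigma} \def\th{\theta}
\def\E{\mathcal{E}} \def\cL{\mathcal{L}} \def\cS{\mathcal{S}} \def\cV{\mathcal{V}}
\def\cP{\mathcal{P}} \def\cG{\mathcal{G}} \def\X{\mathcal{X}} \def\sH{\mathscr{H}}
\def\Wp{W^{\mathrm p}} \def\cc{\mathrm{c.c.}} \def\LL{L^2_xL^\infty_t}
\def\be{\begin{equation}} \def\ee{\end{equation}}
\DeclareMathOperator{\re}{Re} \DeclareMathOperator{\im}{Im}
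\DeclareMathOperator{\supp}{supp} \DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The threshold for Hadamard well-posedness of Majda-Biello systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Majda-Biello system
\[
u_t+u_{xxx}=-vv_x,\qquad v_t+\a v_{xxx}+\b v_x=-(uv)_x,\qquad x\in\R .
\]
Its critical index $s^*(\a,\b)$ for analytic well-posedness in $H^s\times H^s$ is known, and takes the values $\frac34$, $\frac12$, $\frac14$, $0$ and $-\frac34$. We prove the following for all $\a>0$ with $\a\ne1$ and all $\b\in\R$.
\begin{itemize}
\item If $s<s^*(\a,\b)$, the solution map has no continuous extension to any open subset of $H^s\times H^s$, even as a map into distributions at one fixed time.
\item Hence $s^*(\a,\b)$ is also the threshold for well-posedness in the sense of Hadamard. It equals $0$ in the physical range $0<\a<1$ and $\frac14$ for $\a=4$, $\b<0$. For $\a>4$ it equals $-\frac34$, whereas the KdV equation is well-posed in $H^{-1}$.
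\end{itemize}
The proof links infinitely many unstable wave packets, so that an arbitrarily small perturbation at high frequency reaches low frequency in finite time.
\end{abstract}

\tableofcontents

\section{Introduction}

The initial value problem (IVP) for the Korteweg-de Vries (KdV) equation
\[
u_t+u_{xxx}+uu_x=0,\qquad u(\cdot,0)\in H^s(\R),
\]
has two regularity thresholds. The contraction principle applies for $s>-\frac34$ \cite{KPV96}, and the solution map is not uniformly continuous below $-\frac34$ \cite{CCT03}. The map nevertheless remains continuous down to $s=-1$ \cite{KV19}, and no further \cite{Mol11}. So a loss of smooth dependence on the data does not imply that a problem is ill-posed.

This paper determines the second threshold for the Majda-Biello system
\be\label{MB}
\left\{\begin{array}{rcl}
u_t+u_{xxx}&=&-vv_x,\\
v_t+\a v_{xxx}+\b v_x&=&-(uv)_x,\\
(u,v)|_{t=0}&=&\phi\in\sH^s:=H^s(\R)\times H^s(\R),
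\end{array}\right.
\ee
with real-valued unknowns. For $\b=0$ and certain $\a\in(0,1)$, it was derived in \cite{MB03} as a model for interacting Rossby waves. The first threshold was found by Oh \cite{Oh09}, Yang and Zhang \cite{YZ22}, and Yang, Li and Zhang \cite{YLZ23}. Set
\be\label{index}
s^*(\a,\b)=\left\{\begin{array}{cll}
3/4&\text{if}&\a=4,\ \b=0,\\
1/2&\text{if}&\a=4,\ \b>0,\\
1/4&\text{if}&\a=4,\ \b<0,\\
0&\text{if}&\a\in(0,4)\setminus\{1\},\\
-3/4&\text{if}&\a<0,\ \a=1\text{ or }\a>4.
\end{array}\right.
\ee
Then (\ref{MB}) is locally analytically well-posed in $\sH^s$ for $s>s^*$, and its solution map is not $C^3$ for $s<s^*$. Global results at the analytic threshold were obtained later in \cite{Yan25}, and on the torus in \cite{WY26}. These papers do not decide whether the solution map is continuous below $s^*$. In view of KdV, one might expect that it is, and that the dependence on $\b$ discovered in \cite{YLZ23} concerns only the contraction method. We show that this is not the case.

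For $\a>0$, smooth data generate global smooth solutions. We denote their flow by $\Phi_t$.

\begin{theorem}\label{main}
Let $\a>0$, $\a\ne1$, $\b\in\R$, $s<s^*(\a,\b)$ and $T_0>0$. There is a dense set of $\phi\in\sH^s$ with the following property. There exist $g\in C_c^\infty(\R;\R^2)$ and an interval $J$ of positive length such that, for every $\ell\in J$, some sequence $\phi_k\in C_c^\infty(\R;\R^2)$ satisfies
\[
\phi_k\to\phi\ \text{ in }\sH^s,\qquad \int_\R\Phi_{T_0}(\phi_k)\cdot g\,dx=\ell\quad\text{for all }k.
\]
\end{theorem}

We call (\ref{MB}) \emph{Hadamard well-posed} in $\sH^s$ if every point of $\sH^s$ has a neighborhood on which, for some $T_0>0$, the smooth flow extends to a continuous map into $C([0,T_0];\sH^s)$.

\begin{corollary}\label{cor}
Let $\a>0$, $\a\neq1$ and $\b\in\R$.
\begin{itemize}
\item[(a)] The IVP (\ref{MB}) is Hadamard well-posed in $\sH^s$ for $s>s^*(\a,\b)$, and it is not for $s<s^*(\a,\b)$.
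\item[(b)] If $\a=4$ and $0\le s<s^*(4,\b)$, then for a dense set of data in $\sH^s$ the IVP has a continuum of weak solutions in $L^\infty(0,T_0;L^2)\cap L^2(0,T_0;H^1_{\rm loc})$. Each of them is a limit of smooth solutions.
\end{itemize}
\end{corollary}

The positive half of (a) is the known result quoted above. For $\a>4$, part (a) shows that the well-posedness of KdV between $H^{-1}$ and $H^{-3/4}$ does not carry over to a system with the same analytic threshold. Part (b) contrasts with the uniqueness of weak solutions of KdV in $L^\infty_tL^2_x$ \cite{Zho97}. We make no claim for $\a=1$, for $\a<0$, or at $s=s^*$.

We now describe the main ideas. Let $\omega_1(\xi)=\xi^3$ and $\omega_2(\xi)=\a\xi^3-\b\xi$. The resonance function factors as
\be\label{Q}
\begin{gathered}
\omega_2(\eta_1)+\omega_2(\eta_2)-\omega_1(\eta_1+\eta_2)=(\eta_1+\eta_2)\,Q(\eta_1,\eta_2),\\
Q(\eta_1,\eta_2)=\frac{\a-4}{4}(\eta_1+\eta_2)^2+\frac{3\a}{4}(\eta_1-\eta_2)^2-\b .
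\end{gathered}
\ee
Below $s^*$, a wave packet of frequency $N$ can be small in $\sH^s$ and still be unstable at the rate $N^\g$, for some $\g>0$. The mechanism depends on $Q$.
\begin{itemize}
\item If $\a<1$, then $Q$ has zeros, and a $v$-wave decays into a $u$-wave and a $v$-wave.
\item If $1<\a<4$, or $\a=4$ and $\b\ge0$, a $u$-wave decays into two $v$-waves.
\item If $\a>4$, or $\a=4$ and $\b<0$, then $Q$ has no zeros at high frequency. We use instead a $u$-wave and a $v$-wave with nearly equal group velocities, which are unstable through a cubic interaction.
\end{itemize}
In the first and third cases the unstable wave is itself a nonlinear object, and it must be constructed to very high accuracy.

One such packet does not contradict continuity, since it stays small after the instability develops. We therefore place infinitely many packets far apart on the line, with rapidly increasing frequencies. Short waves of still higher frequency run from each packet to the previous one. They read one Fourier coefficient of the amplified perturbation and use it to excite the next instability. Each transfer loses a fixed power of the frequency, while each packet gains an arbitrarily large power in a time that tends to zero. The first packet is thus excited in finite time.

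The idea of an error that travels down from infinite frequency goes back to Lorenz \cite{Lor69}. The closest rigorous constructions are the inverse cascades for the Navier-Stokes equations of Coiculescu and Palasek \cite{CP25} and Cheskidov, Dai and Palasek \cite{CDP25}. The non-unique solutions of dispersive equations in \cite{Chr05, GMPR26} are generalized solutions built by other methods. The three-wave and cubic instabilities are classical \cite{Has67, Agr87}. We also use geometric optics expansions \cite{JMR93}, approximate solutions of high order as in Grenier \cite{Gre00}, Kato's exponential weights \cite{Kat83}, and the argument of Bourgain and Staffilani for polynomial bounds on Sobolev norms \cite{Bou96, Sta97}.

Section \ref{Sec, pre} collects general estimates. The unstable packets are constructed in Section \ref{Sec, amp}, and the transfer is carried out in Section \ref{Sec, tra}. Section \ref{Sec, pf} combines them to prove Theorem \ref{main} and Corollary \ref{cor}.

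\section{Preliminaries}\label{Sec, pre}

Fix $\a,\b,s,T_0$ as in Theorem \ref{main}. Let $e_1,e_2$ be the standard basis of $\R^2$. For $w=(w^1,w^2)=(u,v)$, put
\[
\E(w)=w_t+\cL w+\tfrac12\p_x\big(B(w)w\big),\quad
\cL=\mathrm{diag}(\p_x^3,\ \a\p_x^3+\b\p_x),\quad
B(w)=\begin{pmatrix}0&v\\ v&u\end{pmatrix}.
\]
Then (\ref{MB}) reads $\E(w)=0$. It conserves $\int(u^2+v^2)$ and $\int(u_x^2+\a v_x^2-\b v^2-uv^2)$. We set
\[
\iota=2\ \text{ if }\a>1,\qquad \iota=1\ \text{ if }\a<1 .
\]

The letter $C$ denotes constants that depend only on $\a,\b,s,T_0$. Constants implicit in $\ls$ and $O(\cdot)$ may also depend on fixed orders of expansions and derivatives, but never on the large parameters $R,N,M$. Thus \emph{an exponent written $C$ does not depend on those orders}. All statements are meant for large values of $R,N,M$. We use the following terms.
\begin{itemize}
\item A \emph{$\delta$-solution} is a real $w\in C^1_tH^\infty_x$, on a time interval of length at most $T_0$, with $\sup_t\|\E(w)\|_{H^2}\le\delta$.
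\item A function $\phi\in C_c^\infty$ is \emph{$R$-regular} if $\|\phi\|_{H^j}\ls R^{j+1}$ for every $j$. It is \emph{$R$-tame} if it is also supported in $[-R,R]$.
\end{itemize}
We write $P_\Xi$ for a smooth projection to frequencies $|\xi|\le2\Xi$ that is the identity for $|\xi|\le\Xi$. We fix a cutoff $0\le\chi_0\le1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Fourier multipliers are denoted by their symbols.

Fix $b\in(\frac12,1)$, and let $X^b$ have the norm $\sum_j\|\la\tau-\omega_j(\xi)\ra^b\widehat{w^j}\|_{L^2}$. We recall from \cite{KPV91} that
\[
\|\p_xe^{-t\p_x^3}f\|_{L^\infty_xL^2_t}\ls\|f\|_{L^2},\qquad
\Big(\sum_{n\in\mathbb Z}\ \sup_{|t|\le1,\,|x-n|\le1}|e^{-t\p_x^3}f|^2\Big)^{1/2}\ls\|f\|_{H^{3/4+}} .
\]
Both estimates hold for $\omega_2$ as well, the first one at high frequency. So if $f,g$ are components of either type, with dyadic frequencies $1\le N_1\le N_2$, then
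\be\label{bil}
\|fg\|_{L^2_{x,t}}\ls N_1^{3/4+}N_2^{-1}\|f\|_{X^b}\|g\|_{X^b}.
\ee
The usual iteration then gives the following lemma. Together with the conservation laws, it yields global smooth solutions for any smooth data and forcing.

\begin{lemma}\label{local}
Let $\varpi(\xi)$ be even, with $\la\xi\ra^{-7/9}\varpi$ nondecreasing in $|\xi|$ and $|\xi\varpi'|\ls\varpi$. If $w$ is a $1$-solution and $\|w(t_0)\|_{H^{7/9}}\le R$, with $R\ge1$, then on an interval around $t_0$ of length $\gs R^{-C}$,
\[
\|\varpi w\|_{X^b}\ls\|\varpi w(t_0)\|_{L^2}+\sup_t\|\varpi\E(w)\|_{L^2},\qquad
\|w\|_{\LL}\ls\|\la\xi\ra^{7/9}w\|_{X^b}.
\]
\end{lemma}

The next lemma lets us cut a solution into distant pieces without knowing that it is stable.

\begin{lemma}\label{cut}
There is $C_0$ with the following property. Let $\phi$ be $R$-regular, $\Xi\ge R^{C_0}$ and $\delta\le\Xi^{-10}$. Let $w$ be a $\delta$-solution with $\|w(t_0)-\phi\|_{H^2}\le\delta$. Put $\tilde w=P_\Xi w$ and $\Omega=\{x:\dist(x,\supp\phi)\ge\Xi^4\}$. Then for every $K$, uniformly in $t$,
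\[
\|w-\tilde w\|_{H^2}+\|\E(\tilde w)\|_{H^2}+\|\tilde w\|_{H^5(\Omega)}\ls\Xi^{10}\delta+\Xi^{-K}.
\]
Consequently, $\chi\tilde w$ is an $O(\Xi^{10}\delta+\Xi^{-K})$-solution for any cutoff $\chi(x)$ with bounded derivatives that is locally equal to $0$ or $1$ outside $\Omega$.
\end{lemma}

\begin{proof}
The conservation laws give $\|w\|_{H^1}\ls R^C$. Fix $m\geq0$ and let
\[
\varpi=\la\xi\ra^2\Big(\frac{\la\xi\ra}{\Xi+\la\xi\ra}\Big)^m .
\]
The nonlinear part of $\frac d{dt}\|\varpi w\|_{L^2}^2$ is a trilinear form on $\xi_1+\xi_2+\xi_3=0$, with symbol
\[
\sum_j\xi_j\varpi(\xi_j)^2=O\big(\min|\xi_j|\cdot\varpi(\max|\xi_j|)^2\big).
\]
By (\ref{bil}), its integral over an interval given by Lemma \ref{local} is
\[
\ls\|\la\xi\ra w\|_{X^b}\|\la\xi\ra^{-1/10}\varpi w\|_{X^b}^2 .
\]
Apply Lemma \ref{local}, sum over $O(R^C)$ intervals, and split the frequencies at $\Lambda\ge1$. For $E=\sup_t\|\varpi w\|_{L^2}$ this gives
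\[
E\ls\|\varpi\phi\|_{L^2}+R^C\big(\delta+\Lambda^{-1/10}E+\varpi(\Lambda)\big).
\]
Choose $\Lambda=R^{C}$ so that the term with $E$ is absorbed. Then
\[
E\ls R^C\delta+R^C(\Lambda/\Xi)^m .
\]
For large $C_0$, the choice $m=0$ gives $\|w\|_{H^2}\le\Xi$, and a large $m$ gives $\|w-P_{\Xi/8}w\|_{H^2}\ls\Xi\delta+\Xi^{-K}$. In $\E(\tilde w)-P_\Xi\E(w)$, the terms that involve only $P_{\Xi/8}w$ cancel. Hence $\|\E(\tilde w)\|_{H^2}\ls\Xi^3\delta+\Xi^{2-K}$.

Finally, let $\varphi\sim\la\dist(x,\Omega)/\Xi^3\ra^{-K}$ be smooth, with $|\varphi^{(j)}|\ls\Xi^{-3j}\varphi$. Since $\tilde w$ has frequencies $O(\Xi)$, we have $\|\varphi\p_x^j\tilde w\|_{L^2}\ls\Xi^j\|\varphi\tilde w\|_{L^2}$. Integration by parts gives
\[
\Big|\frac d{dt}\|\varphi\tilde w\|_{L^2}^2\Big|\ls\Xi^{-3}\big(\Xi^2+\|\tilde w\|_{L^\infty}\big)\|\varphi\tilde w\|^2_{L^2}+\|\E(\tilde w)\|_{L^2}\|\varphi\tilde w\|_{L^2}.
\]
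We have $\varphi\ls\Xi^{-K}$ on $\supp\phi$, and $K$ is arbitrary. Gronwall's inequality completes the proof.
\end{proof}

Waves far to the left have almost no influence, whatever their frequency.

\begin{lemma}\label{kato}
Suppose that $\E(w)=\E(w')$, that $\|w(t)\|_{L^2},\|w'(t)\|_{L^2}\le R$, and that $w(t_0)=w'(t_0)$ on $[x_0,\infty)$. Then
\[
\|e^{x-x_0}(w-w')(t)\|_{L^2}\le e^{CR^4},\qquad t_0\le t\le t_0+T_0 .
\]
The mirror statement holds backward in time.
\end{lemma}

\begin{proof}
Let $Z=e^{x-x_0}(w-w')$. A standard truncation of the weight justifies the estimate
\[
\tfrac12\tfrac d{dt}\|Z\|_{L^2}^2+3\min(1,\a)\|Z_x\|_{L^2}^2\le C\|Z\|_{L^2}^2+CR\|Z\|_{L^\infty}\|Z\|_{H^1}.
\]
Now use $\|Z\|_{L^\infty}^2\le\|Z\|_{L^2}\|Z_x\|_{L^2}$ and Young's inequality. The last claim follows from the symmetry $(x,t)\mapsto(-x,-t)$.
\end{proof}

\section{Amplification at high frequency}\label{Sec, amp}

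Fix $0<\g<\min\{10^{-3},(s^*-s)/3\}$. It is essential that $C_1$ below does not depend on $n$ or $K$.

\begin{proposition}\label{amp}
There is $C_1$ with the following property. Fix $n$ and $K$, and let $N$ be large. Suppose that $N^{-n}\le\ve\le a/N$ and $a\le N^{-C_1}$. Then there are $t_1\le N^{-\g/2}$ and $O(N^{-K})$-solutions $W_0,W_1$ on $[0,t_1]$ such that:
\begin{itemize}
\item[(a)] $W_j(t)$ is $N^{C_1}$-tame, and $\|W_0(0)\|_{H^s}\le N^{-\g}$.
\item[(b)] $W_1(0)-W_0(0)=\ve f'e_\iota+O_{H^2}(N^{-K})$, where $f$ is $N^{C_1}$-tame.
\item[(c)] $W_1(t_1)-W_0(t_1)=ay+O_{H^2}(N^{-K})$. Here $y$ is $N^{C_1}$-tame and has mean zero, and $|\widehat{y^\iota}(k)|\ge N^{-C_1}$ for some $|k|\le N^{C_1}$.
\item[(d)] Let $R\ge N^{C_1}$, $N^{-K}\le\delta\le R^{-C_1}\ve/a$ and $\|r\|_{\LL}\le N^{\g/4}$. Suppose that $w$ and $W_j+r$ are $\delta$-solutions on $[0,t_1]$, with initial data within $\delta$ in $H^2$ of the same $R$-regular function. Then
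\[
\sup_t\|w-W_j-r\|_{H^2}\le R^{C_1}\delta a/\ve .
\]
\end{itemize}
\end{proposition}

\subsection{The unstable wave}

Set
\[
\G=N^\g,\qquad h=\G^{-1/5},\qquad \vk=\frac{\g}{10n},\qquad T_*=2n\log N+10 .
\]
Let $Q_0=1$ if $\a=4$, and $Q_0=N^2$ otherwise. We use the variables
\[
T=\G t\in[0,T_*],\qquad X=(x+ct)/L,\qquad \th_j=k_jx+\omega_j(k_j)t .
\]
To leading order, our wave is the \emph{pump}
\[
\Wp=\big(Ue^{i\th_1}+\cc,\ Ve^{i\th_2}+\cc\big),\qquad U|_{T=0}=U_*\chi_0(X),\quad V|_{T=0}=V_*\chi_0(X).
\]
For a harmonic $e^{i\nu\cdot\th}$ with $\nu\in\mathbb Z^2$, in the component $j$, put
\[
\xi_\nu=\nu_1k_1+\nu_2k_2,\qquad d_\nu=\nu_1\omega_1(k_1)+\nu_2\omega_2(k_2)-\omega_j(\xi_\nu).
\]
The parameters are chosen as follows.

\begin{itemize}
\item Case 1: $\a<1$. Take $k_2=N$ and $U_*=0$. The polynomial $Q(N,\cdot)$ has two roots $-k'$ and $-\tilde k$, with $k'/N\to\varrho\in(0,1)$ and $\tilde k/N\to1/\varrho$. Put $k''=N-k'$ and $V_*=\G/\sqrt{k'k''}$.

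\item Case 2: $1<\a<4$, or $\a=4$ and $\b\ge0$. Take $k_1=N$ and $V_*=0$. By (\ref{Q}), there are positive $k',k''\sim N$ with $k'+k''=N$ and $Q(k',k'')=0$. Put $U_*=\G/\sqrt{k'k''}$.

In Cases 1 and 2, $U$ and $V$ do not depend on $T$. We set $A=\G/N$ and $L=N^{2-2s^*}$. We take $c=0$ if $\a<4$, and $c=3N^2$ if $\a=4$.

\item Case 3: $\a>4$, or $\a=4$ and $\b<0$. Take
\[
\begin{gathered}
\kappa_0=\G N^{-1/2},\qquad k_1=\sqrt\a N+\kappa_0,\qquad k_2=N,\\
c=3\a N^2,\qquad L=\G N^{1/2},\qquad A=(\G Q_0/N)^{1/2}.
\end{gathered}
\]
Let $\cS_0$ multiply the harmonic $\nu\ne0$ of a quadratic expression by $-\xi_\nu/d_\nu$, and the zero harmonic by $-1/c$. The $\th_1$-harmonic of the first component and the $\th_2$-harmonic of the second component of $\frac12B(\Wp)\cS_0\big(B(\Wp)\Wp\big)$ are
\be\label{cubic}
\mathsf b|V|^2U,\qquad(\mathsf a|V|^2+\mathsf b|U|^2)V,
\ee
where, by (\ref{Q}),
\[
\mathsf a=-\frac1c-\frac1{2Q(k_2,k_2)},\qquad
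\mathsf b=\frac{k_1+k_2}{k_1Q(k_1+k_2,-k_2)}+\frac{k_1-k_2}{k_1Q(k_1-k_2,k_2)} .
\]
Both terms of $\mathsf b$ are positive, so $|\mathsf a|\le C\mathsf b$ and $\mathsf b\sim Q_0^{-1}$. We let $U,V$ solve
\be\label{ode}
\G\p_TU=-ik_1\mathsf b|V|^2U,\qquad \G\p_TV=-ik_2(\mathsf a|V|^2+\mathsf b|U|^2)V .
\ee
We choose $U_*,V_*\sim A$ so that $\mathsf bU_*V_*\sqrt{k_1k_2}=\G$. The ratio $V_*/U_*$ is a constant, so small that $|\mathsf a|V_*^2N\le\vk\G/4$.
\end{itemize}
In all cases
\be\label{size}
N^sAL^{1/2}=N^{s-s^*+\g}.
\ee
This is where the index (\ref{index}) enters.

The harmonics of the pump are called \emph{principal}. Put $q_\nu=\nu_1\sqrt\a+\nu_2$. If $\a>4$, we also call principal the harmonics with $q_\nu=\pm\sqrt\a$ in $u$, and those with $q_\nu=\pm1$ in $v$. These are new only if $\sqrt\a$ is rational.

\begin{lemma}\label{base}
For every $K$ there is an $O(N^{-K})$-solution $W=W'+W''+\rho$ on $0\le T\le T_*$ with the following properties.
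\begin{itemize}
\item $W(t)$ is $N^C$-tame, $\|W(t)\|_{H^s}\le\frac12N^{-\g}$, and $\|\rho\|_{\LL}\le1$.
\item $W'$ is a finite sum of principal harmonics, supported in $|X|\le2$. The $(T,X)$-derivatives of its amplitudes are $O(AN^{o(1)})$, and $|W'-\Wp|\le hA$.
\item $W''=0$ in Cases 1 and 2. In Case 3, $W''$ is supported in $|X|\le4$, and
\[
W''=\tfrac12\cS_0\big(B(\Wp)\Wp\big)+O(hA^2/Q_0).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We look for a finite sum $\sum W_\nu(T,X)e^{i\nu\cdot\th}$, with $\nu_2$ even in $u$ and odd in $v$. In Case 1 only $\nu_1=0$ occurs. In Case 2 we take $v=0$, so the equation is linear and only the pump harmonics occur. All amplitudes vanish for $X\le-2$, and those with $\nu\ne0$ also vanish for $X\ge2$. We say that an amplitude has size $\mathsf s$ if each of its derivatives is $O(\mathsf sN^{o(1)})$ for $X\le5$. On a harmonic, $\p_t+\cL$ acts as
\be\label{op}
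id_\nu+\G\p_T+L^{-1}\big(c-\omega_j'(\xi_\nu)\big)\p_X+O(NL^{-2})\p_X^2+O(L^{-3})\p_X^3 .
\ee

\emph{Step 1: non-principal harmonics.} We claim that on these, $(\p_t+\cL)W=-\p_xF$ can be solved to any order, with a gain of $Q_0^{-1}$ in size.

In Case 1, $|d_\nu|\sim N^3$ for $\nu\ne0$, and we invert (\ref{op}) by a truncated Neumann series. For $\nu=0$ the term $\G\p_T$ dominates, and we integrate in $T$.

In Case 3, up to $O(N^2\kappa_0)$, the divisor $d_\nu$ equals $N^3q_\nu(\a-q_\nu^2)$ in $u$ and $\a N^3q_\nu(1-q_\nu^2)$ in $v$. When this does not vanish we argue as before. If $q_\nu=0$ and $\nu\ne0$, then $\xi_\nu=\nu_1\kappa_0$ and $d_\nu\approx c\xi_\nu$. This dominates (\ref{op}) because $\kappa_0L=\G^2$. The remaining nonzero harmonics satisfy, up to conjugation,
\be\label{div}
\begin{aligned}
d_\nu&=3\sqrt\a\,\nu_1(1-\nu_1)\G^2-\nu_2\b N+o(1)&&\text{in $u$, with }q_\nu=\sqrt\a,\\
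d_\nu&=3\sqrt\a\,\nu_1(1-\nu_1\sqrt\a)\G^2+\nu_1\b\sqrt\a N+o(1)&&\text{in $v$, with }q_\nu=1 .
\end{aligned}
\ee
For these, the last three coefficients in (\ref{op}) are $O(1)$. They are principal if $\a>4$. If $\a=4$, then $|d_\nu|\sim N$ except for the pump, which gives the gain $Q_0^{-1}=1$.

Finally, for $\nu=0$ in Case 3 the term $cL^{-1}\p_X$ dominates, and we invert it by $\int_{-\infty}^X$. The leading term is $-F/c$, and each further term gains at least $N^{-1}$. This proves the claim.

\emph{Step 2: principal harmonics.} We have $A/Q_0\le N^{-1/3}$. So iterating Step 1 expresses the non-principal part, to any order, in terms of the principal part, and it has size $A^2/Q_0$. A product of two principal harmonics is never principal. Hence the principal amplitudes satisfy
\[
(\G\p_T+id_\nu)W_\nu=(\text{cubic terms})+(\text{terms of size }A).
\]
The terms of size $A$ are polynomial in the amplitudes, their derivatives and their antiderivatives. The cubic terms can be omitted in Cases 1 and 2. In Case 3 they have size $\G A$, and they agree with (\ref{ode}) on the pump. So $\Wp$ leaves an error of size $A$.

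An error of size $\mathsf s\le A$ can be reduced to size $\mathsf s/\G$ by a correction of size $\mathsf s/\G$, as follows.
\begin{itemize}
\item On the pump, we integrate in $T$. In Case 3 this means solving the linearization of (\ref{ode}). Its propagator grows polynomially in $T$, because $|U|$ and $|V|$ are conserved, and $T\ls\log N$.
\item By (\ref{div}), every other principal harmonic has $|d_\nu|\gs\G^2$, with one exception. This is $\nu=\pm(0,\sqrt\a)$ in $u$, when $\b=0$ and $\sqrt\a$ is an even integer. To leading order, that amplitude obeys a scalar equation with the imaginary coefficient $\mp ik_1\mathsf b|V|^2$ and does not act on the pump. We integrate it in $T$.
\item After this, we correct the harmonics with $|d_\nu|\gs\G^2$ by dividing by $id_\nu$.
\end{itemize}
Finitely many such steps give any desired accuracy.

\emph{Step 3: the tail.} In Cases 1 and 2, let $\rho$ be the non-principal part. Then $\|\rho\|_{\LL}\ls A^2N^{-2+o(1)}L^{1/2}\le1$.

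In Case 3, the zero harmonic of $u$ need not vanish for $X\ge2$, but it is $O(A^2N^{-3})$ there. Cut it off in $3\le X\le4$. This produces an error $E=O(cL^{-1}A^2N^{-3})$ in the first equation, supported in that strip, and each $x$-derivative of $E$ gains a factor $N^{o(1)}/L$. For large $m$, put
\[
\rho(t)=-e_1\sum_{j<m}\int_0^t\frac{(-(t-t')\p_x^3)^j}{j!}E(t')\,dt' .
\]
This function is supported in $X\ge3$, where $v=0$, so it removes $E$ to the required order. A fixed $x$ lies in the strip for a time $L/c$. Hence $|\rho|\ls A^2N^{-3}$ on an interval of length $O(N^2)$, and $\|\rho\|_{\LL}\ls N^{-1/2}$.

The harmonics with $|\xi_\nu|\sim N$ are bounded in $H^s$ by (\ref{size}), up to a factor $N^{o(1)}$. The others contribute $O(N^{-1/2})$.
\end{proof}

\subsection{The linearized equation}

We need an upper bound for the growth of perturbations whose rate matches the instability. Let $\chi_1(T)$ be a cutoff supported in $(0,T_*)$ and equal to $1$ on $[1,T_*-1]$. In this subsection we multiply $\Wp$, $W'$ and $\rho$ by $\chi_1$, and $W''$ by $\chi_1^2$, without changing the notation. Put
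\[
\lambda=(1+\vk)\G,\qquad \ell_j=\tau-\omega_j(\xi),\qquad m_j=|\xi|^{1/2}|\lambda+i\ell_j|^{-1/2}.
\]
With $m=\mathrm{diag}(m_1,m_2)$, define
\[
\|Z\|_\X=\|m^{-1}\widehat Z\|_{L^2_{\xi\tau}},\qquad \|F\|_{\X'}=\|m\widehat F\|_{L^2_{\xi\tau}},\qquad \cS=-\p_x(\p_t+\lambda+\cL)^{-1}.
\]
Then $\cS:\X'\to\X$ is an isometry. Norms of multiplication operators are taken from $\X$ to $\X'$.

Let $\Pi$ be the Fourier projection onto a set $\cP=(\cP_1,\cP_2)$, and let $\cV$ be a real symmetric matrix, defined as follows.
\begin{itemize}
\item In Cases 1 and 2, $\cP_j$ consists of the points where $|\xi|$ is within $N^{3/4}$ of a band center. In Case 1 the centers are $k''$ and $\tilde k-N$ for $u$, and $k'$ and $\tilde k$ for $v$. In Case 2 they are $k'$ and $k''$ for $v$, and $\cP_1$ is empty. We take $\cV=B(\Wp)$.
\item In Case 3, put $\Lambda=N^{3/4}Q_0^{1/4}$ and $\cP_j=\{||\xi|-k_j|\le N^{-1/4},\ |\ell_j|\le\Lambda\}$. Writing $\Wp=(u^{\rm p},v^{\rm p})$, we take
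\[
\cV=\begin{pmatrix}\mathsf b|V|^2&\mathsf b\,u^{\rm p}v^{\rm p}\\ \mathsf b\,u^{\rm p}v^{\rm p}&2\mathsf a|V|^2+\mathsf b|U|^2+2\mathsf a\re(V^2e^{2i\th_2})\end{pmatrix}.
\]
On $\cP$, this matrix acts as the linearization of (\ref{cubic}).
\end{itemize}
In all cases $|\cV|\ls\G/N$, and $m^2\ls N/\G$ on $\cP$.

\begin{lemma}\label{red}
Let $\|r\|_{\LL}\le2N^{\g/4}$, and let $Z\in\X$ solve $Z=\cS(B(W+r)Z+F)$. Then
\[
\|(1-\Pi)Z\|_\X\ls\|\Pi Z\|_\X+\|F\|_{\X'},\qquad \Pi Z=\cS\Pi(\cV\Pi Z+F+F'),
\]
where $\|F'\|_{\X'}\ls h\|Z\|_\X+\|(1-\Pi)F\|_{\X'}$.
\end{lemma}

\begin{proof}
We have $\sup_\tau\int m_j^4\,d\xi\ls\G^{-1}$. By Plancherel's theorem in $t$, the operator $B(r)m^2$ has norm $\ls\G^{-1/2}\|r\|_{\LL}$ on $L^2$. Interpolating with its adjoint gives
\be\label{small}
\|B(r)\|_{\X\to\X'}\ls\G^{-1/2}\|r\|_{\LL}.
\ee
So $r$ and $\rho$ contribute $O(h)$. The same bound lets us discard the rapidly decaying tails of Fourier transforms below.

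Consider three interacting space-time frequencies with sum zero. Let $\xi_1$ belong to the $u$-component, let $\xi_2,\xi_3$ belong to the $v$-component, and put $\bar\xi=\max|\xi_j|$. By (\ref{Q}),
\be\label{mod}
\text{the sum of the three modulations $\ell$ has modulus }|\xi_1Q(\xi_2,\xi_3)|.
\ee

\emph{Cases 1 and 2.} The Fourier transform of $W'$ has $L^1$ norm $O(AN^{o(1)})$, and it is concentrated in $\{||\xi|-N|\le1,\ |\ell|\le\G^2\}$. Let $\xi,\xi'$ be the other two frequencies. If they do not both lie in $\cP$, then $|Q|\gs N^{-1/2}\bar\xi^2$. By (\ref{mod}), the product of their weights $m$ is
\[
\ls\Big(\frac{|\xi\xi'|}{|\xi_1Q|}\Big)^{1/2}\ls N^{-1/4}.
\]
Young's inequality gives $B(W')=\Pi B(W')\Pi+O(h)=\Pi\cV\Pi+O(h)$, and the lemma follows.

\emph{Case 3.} The Fourier transform of $W'$ is concentrated in $\cP$. Let $\chi$ be the indicator function of $|X|\le4$, and put $\s=\tau-c\xi$. Plancherel's theorem in the moving frame shows that, if $\widehat Z$ is supported in a set $S$,
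\be\label{smooth}
\|\chi Z\|_{L^2}^2\ls L\,\Big(\sup_\s\int_Sm^2\,d\xi\Big)\|Z\|_\X^2 .
\ee
For $||\xi|-k_j|>N^{-1/4}$ we have $|c-\omega_j'(\xi)|\gs N^{-1/4}(N+|\xi|)$, and $|c-\omega_j'(\xi)|\gs\xi^2$ for $|\xi|\gg N$. So on this set the supremum in (\ref{smooth}) is $\ls N^{1/4}\log N$. On the rest of the complement of $\cP$ we have $m^2\ls N/\Lambda$. Therefore
\be\label{trans}
\|\Pi Z\|_{L^2}\ls(N/\G)^{1/2}\|Z\|_\X,\qquad \|\chi(1-\Pi)Z\|_{L^2}\ls h\,(N/\G)^{1/2}\|Z\|_\X .
\ee
Since $|W''|\ls\chi\G/N$, it follows that $B(W'')=\Pi B(W'')\Pi+O(h)$.

Let $\cG=\{m^2\le C'/Q_0\}$, where $C'$ is a large constant. This set is disjoint from $\cP$. Since $A(N/\G Q_0)^{1/2}=1$, the bounds (\ref{trans}) give
\[
1_\cG B(W')\Pi=O(1),\qquad 1_\cG B(W')(1-\Pi)=O(h),
\]
and the same bounds hold for the adjoints.

We claim that $1_{\cG^c}B(W')1_{\cG^c}=O(h)$. Outside $\cG$ we have $|\ell|\le|\xi|Q_0/C'$. If $|\xi_1|\ge N/10$, then $|\xi_1Q|\gs Q_0\bar\xi$, which contradicts (\ref{mod}) for large $C'$. So $|\xi_1|<N/10$, the pump is a $v$-wave, and $Q\sim N^2$. Put $\varsigma_0=C'\Lambda N^{-2}$.
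\begin{itemize}
\item If $|\xi_1|\sim\varsigma\ge\varsigma_0$, then (\ref{mod}) shows that $m_2^2\ls(N\varsigma)^{-1}$ for the other $v$-frequency.
\item If $|\xi_1|\le\varsigma_0$, we use $m_2^2\ls N/\G$.
\end{itemize}
Moreover, $\int_{|\xi|\le\varsigma}m_1^2\,d\xi\ls\varsigma N^{-2}\log N$ for fixed $\s$. By (\ref{smooth}), each of the $O(\log N)$ dyadic pieces has squared norm
\[
\ls A^2L\Lambda N^{-3}\log N\le N^{-1/5}.
\]
This proves the claim. Altogether,
\[
B(W+r)=1_\cG B(\Wp)\Pi+\Pi B(\Wp)1_\cG+\Pi B(W'')\Pi+O(h).
\]
This gives the first assertion of the lemma. It also gives the second, with $\cV$ replaced by
\[
B(\Wp)\cS1_\cG B(\Wp)+B(W'').
\]

It remains to replace $\cS1_\cG$ by $\cS_0$. The Fourier transform of $B(\Wp)\Pi Z$ lies in boxes around the harmonics $0,\pm2\th_2$ of $u$ and $\pm\th_1\pm\th_2$ of $v$. These boxes have size $O(N^{-1/4})$ in $\xi$ and $O(\Lambda)$ in $\s$. The nonzero boxes lie in $\cG$, and on them the symbol of $\cS$ is $-(1+O(h))\xi_\nu/d_\nu$.

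On the zero box, $\ell_1=\s+c\xi-\xi^3$. So the symbol is $-(1+O(h))/c$, except when $|\xi|\le\varsigma_1:=\Lambda N^{-15/8}$. There both symbols are $O(1/Q_0)$. That range carries a fraction $O((\varsigma_1L)^{1/2})=O(h)$ of the $L^2$ norm of any function supported in $|X|\le4$. By (\ref{trans}), the replacement costs $O(h)$.

By Lemma \ref{base}, the resulting operator is, up to $O(h)$, the derivative of
\[
\Wp\mapsto\tfrac12\Pi B(\Wp)\cS_0\big(B(\Wp)\Wp\big).
\]
Since $\sqrt\a\ge2$, only the cubic terms in (\ref{cubic}) land in $\cP$. So this derivative is $\Pi\cV\Pi$.
\end{proof}

\begin{lemma}\label{energy}
If $Y\in\X$ is real and $Y=\cS\Pi(\cV Y+F)$, then $\|Y\|_\X\ls\|F\|_{\X'}$.
\end{lemma}

\begin{proof}
Let $Y_+$ be the part of $Y$ with $\xi>0$. Pair the equation
\[
(\p_t+\lambda+\cL)Y=-\p_x\Pi(\cV Y+F)
\]
with $|\xi|^{-1}Y$. Since $\cV$ is real and symmetric,
\[
2\lambda\||\xi|^{-1/2}Y_+\|_{L^2}^2\le2\Big|\iint\cV Y_+\cdot Y_+\Big|+\|F\|_{\X'}\|Y\|_\X ,
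\]
where the product is bilinear. Only pairs of bands whose centers add up to a frequency of $\cV$ contribute to the integral. In Cases 1 and 2 the only such pair is $(k',k'')$. In Case 3, the integral is at most
\[
2\mathsf bU_*V_*\|Y^1_+\|_{L^2}\|Y^2_+\|_{L^2}+|\mathsf a|V_*^2\|Y_+^2\|_{L^2}^2,
\]
up to a negligible error. By our choice of $U_*$ and $V_*$, in every case
\[
\Big|\iint\cV Y_+\cdot Y_+\Big|\le(1+\vk/2)\G\,\||\xi|^{-1/2}Y_+\|_{L^2}^2 .
\]
Hence $\G\||\xi|^{-1/2}Y\|_{L^2}^2\ls\|F\|_{\X'}\|Y\|_\X$. The equation also gives
\[
\|Y\|_\X\ls\G^{1/2}\||\xi|^{-1/2}Y\|_{L^2}+\|F\|_{\X'}.
\]
These two bounds imply the lemma.
\end{proof}

Together, Lemmas \ref{red} and \ref{energy} give $\|Z\|_\X\ls\|F\|_{\X'}$. Let $\mathsf U_r(t,t')$ be the propagator of
\[
z_t+\cL z+\p_x\big(B(W+r)z\big)=0,
\]
where $r$ is extended by zero outside $0\le T\le T_*$. Let $z_{\rm f}$ be the free solution with the same value as $z$ at $t'$. We apply the bound to
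\[
Z=1_{t>t'}e^{-\lambda(t-t')}(z-z_{\rm f}),\qquad F=1_{t>t'}e^{-\lambda(t-t')}B(W+r)z_{\rm f}.
\]
This controls $Z$ in $L^2_tH^{-1/2}$, and the equation then controls $\p_tZ$ in $L^2_tH^{-4}$. Since $e^{\vk T_*}\le N$, we obtain
\be\label{upper}
\|\mathsf U_r(t,t')\|_{H^1\to H^{-4}}\ls N^C\big(1+\|r\|_{L^\infty_tH^1}\big)^2e^{\G(t-t')},\qquad 0\le\G t'\le\G t\le T_* .
\ee
The next lemma shows that this rate is attained.

\begin{lemma}\label{grow}
Let $T_1=\log(a/\ve)$. There are times $t',t''$, with $\G t'\in[1,2]$ and $\G t''\in[T_1+1,T_1+2]$, and $N^C$-tame functions $f,g$ such that
\[
\Big|\int\mathsf U_0(t'',t')(f'e_\iota)\cdot ge_\iota\,dx\Big|\ge N^{-C}a/\ve .
\]
\end{lemma}

\begin{proof}
Let $j'=2$ in Cases 1 and 2, and $j'=1$ in Case 3. Consider the region where $|X|\le1$ and $\chi_1=1$. There the $(j',\iota)$ entry of $\cV$ contains a harmonic $\mathsf Ae^{i\Theta}$ with a linear phase and a constant amplitude. In Cases 1 and 2 it is the pump, and in Case 3 it is $\mathsf bUVe^{i(\th_1+\th_2)}$.

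We need linear phases $\th',\th''$, with wave numbers $k',k''$, such that $\th'+\th''=\Theta$. The waves $e^{i\th'}e_{j'}$ and $e^{i\th''}e_\iota$ must solve the linear equation in which only the constant diagonal part of $\cV$ is kept. In Cases 1 and 2 this holds by the choice of $k',k''$. In Case 3, put $k'=k_1+\kappa$ and $k''=k_2-\kappa$. The condition becomes
\[
6\sqrt\a N\kappa_0\kappa+3(\sqrt\a+\a)N\kappa^2=O(\G).
\]
Since $N\kappa_0^2=\G^2$, the intermediate value theorem gives a solution $\kappa\approx-2\kappa_0/(1+\sqrt\a)$. In all cases $\mathsf A\sqrt{k'k''}=\G(1+O(N^{-1}))$.

Fix a nonzero bump function $\varphi\ge0$ supported in $[1,2]$. The functions $\mathsf y'=-i\int_0^T\sinh(T-S)\varphi(S)\,dS$ and $\mathsf y''=\int_0^T\cosh(T-S)\varphi(S)\,dS$ solve
\[
\p_T\mathsf y'=-i\overline{\mathsf y''},\qquad \p_T\mathsf y''=-i\overline{\mathsf y'}+\varphi .
\]
Define
\[
\begin{aligned}
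Y&=e^{-\lambda t}\chi_0(2X)\big(\sqrt{k'}\,\mathsf y'e^{i\th'}e_{j'}+\sqrt{k''}\,\mathsf y''e^{i\th''}e_\iota\big)+\cc,\\
F&=i\G(k'')^{-1/2}e^{-\lambda t}\varphi(T)\chi_0(2X)e^{i\th''}e_\iota+\cc ,
\end{aligned}
\]
and cut $Y$ off smoothly in $T_*-2\le T\le T_*-1$. Both functions are concentrated in $\cP$, and $\|\Pi Y\|_\X+\|F\|_{\X'}\ls L^{1/2}$.

We claim that $\Pi Y=\cS\Pi(\cV\Pi Y+F+F'')$ with $\|F''\|_{\X'}\ls hL^{1/2}$. There are three kinds of errors.
\begin{itemize}
\item Derivatives of $\chi_0(2X)$ have relative size $\G^{-1}$, by the choice of $L$ and $c$.
\item The cutoff in time has relative size $e^{-\vk T_*}\ls h$.
\item The other harmonics of $\cV Y$ that meet $\cP$ have modulation $\gs\G^2$, so they have relative size $\G^{-1/2}$ in $\X'$. In Cases 1 and 2 the modulation is in fact $\sim N^3$. In Case 3 these harmonics have wave numbers $k_1-\kappa$ and $k_2+\kappa$, and their modulation is $\sim N\kappa^2\sim\G^2$.
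\end{itemize}
This proves the claim.

Let $Z=e^{-\lambda t}z$ be the solution of $Z=\cS(B(W)Z+F)$ that vanishes for $t\le0$. Lemmas \ref{red} and \ref{energy} give $\|\Pi(Z-Y)\|_\X\ls hL^{1/2}$. We test against
\[
G=\varphi(T-T_1)\chi_0(2X)e^{-i\th''}e_\iota .
\]
This function is concentrated in $\cP$, and $\|G\|_{\X'}\ls(NL)^{1/2}/\G$. Since $e^{-\vk T_1}\ge h^{1/2}$,
\[
\Big|\iint Y\cdot G\Big|\gs h^{1/2}N^{1/2}L/\G .
\]
(When $\a=4$ and $\b=0$ the two waves in $Y$ have the same phase. They do not cancel, since $\mathsf y'$ is imaginary and $\mathsf y''$ is real.) The contribution of $Z-Y$ is only $O(hN^{1/2}L/\G)$, so the same lower bound holds for $Z$.

By Duhamel's formula, $z$ is a superposition of solutions with data $-\p_x(e^{\lambda t'}F(t'))$ at times $t'$ with $\G t'\in[1,2]$. The lemma follows, with $g$ the real or the imaginary part of $G^\iota(t'')$.
\end{proof}

\subsection{Proof of Proposition \ref{amp}}

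Move the time origin to $t'$ and let $t_1=t''-t'$, so that $e^{\G t_1}\sim a/\ve$. On this interval $\chi_1=1$. We may use Lemma \ref{base} with an order much larger than $K$ and $n$.

We first prove (d) with $W$ in place of $W_j$, allowing $\|r\|_{\LL}\le2N^{\g/4}$. Let $z=w-W-r$ and $\Xi=R^{C_0}$. Lemma \ref{cut}, applied to both solutions, gives
\[
\|z\|_{H^2}\ls\Xi^6\|z\|_{H^{-4}}+\Xi^{10}\delta .
\]
By (\ref{upper}) and Duhamel's formula,
\[
\|z(t)\|_{H^2}\le R^C\Big(e^{\G t}\delta+\int_0^te^{\G(t-t')}\|z(t')\|_{H^2}^2\,dt'\Big).
\]
If $\delta a/\ve$ is a sufficiently large negative power of $R$, a continuity argument yields
\be\label{stab}
\|z(t)\|_{H^2}\le R^Ce^{\G t}\delta .
\ee

Let $W^\sharp$ solve $\E(W^\sharp)=\E(W)$ with $W^\sharp(0)=W(0)+\ve f'e_\iota$. By (\ref{stab}),
\[
\|(W^\sharp-W)(t)\|_{H^2}\le N^Ce^{\G t}\ve .
\]
By (\ref{upper}), $(W^\sharp-W)(t_1)$ differs from $\ve\mathsf U_0(t_1,0)(f'e_\iota)$ by at most $N^Ca^2$ in $H^{-4}$. For large $C_1$, Lemma \ref{grow} therefore gives
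\be\label{lower}
\Big|\int(W^\sharp-W)(t_1)\cdot ge_\iota\,dx\Big|\ge N^{-C}a .
\ee

Put $W_0=\chi P_\Xi W$ and $W_1=\chi P_\Xi W^\sharp$, where now $\Xi=N^C$ and $\chi=\chi_0(x/\Xi^5)$. Lemma \ref{cut} shows that these are approximate solutions of the required order, and it gives (a) and (b). The function $(W_1-W_0)(t_1)/a$ is $N^C$-tame. Its mean is negligible, because the mean is conserved up to the residual. We remove the mean by subtracting a negligible bump, and call the result $y$. Then (c) follows from (\ref{lower}) and Plancherel's theorem. Finally, $\|W_j-W\|_{\LL}\le1$, so (d) follows from (\ref{stab}). \qed

\section{Transfer to low frequencies}\label{Sec, tra}

Let $n_0=7$ if $\a>1$, and $n_0=5$ if $\a<1$. In the next proposition, a perturbation $ay$ located near $x=D$ is converted into a prescribed perturbation $\ve f'e_\iota$ near the origin.

\begin{proposition}\label{wire}
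Let $C_2=10C_0+10$. There is $C_3$ with the following property. Put
\[
D=R^{C_2},\qquad M=R^{C_3},\qquad \ve=M^{-30},\qquad \mu=M^{-4/5},\qquad a=\ve M^{n_0}\mu^{-4}.
\]
Let $\phi,f,W,y$ be $R$-tame. Assume that $y$ has mean zero and that $|\widehat{y^\iota}(k)|\ge R^{-1}$ for some $|k|\le R$. Then there are $t_2\le M^{-1}$ and functions $\phi^\flat,\phi^{\rm c},\psi_0,\psi_1$ such that:
\begin{itemize}
\item[(a)] $\phi^\flat$ is supported in $[-2D,\frac35D]$, and $M(\phi^\flat-\phi)$ is $R^2$-regular.
\item[(b)] $\phi^{\rm c}$ is $M$-regular and supported in $[3D,M]$, and $\|\phi^{\rm c}\|_{H^{7/9}}\le M^{-1/50}$.
\item[(c)] Each $\psi_j$ is $R^2$-regular and supported in $[\frac25D,\infty)$.
\item[(d)] Let $j\in\{0,1\}$, and let $w$ be an $M^{-40}$-solution on $[0,t_2]$ with
\[
\|w(0)-\phi^\flat-(W+jay)(\cdot-D)-\phi^{\rm c}\|_{H^2}\le M^{-40}.
\]
Then $\|w(t_2)-\phi-j\ve f'e_\iota-\psi_j\|_{H^2(x>-D)}\le\ve M^{-1/4}$.
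\end{itemize}
\end{proposition}

\subsection{The formal solution}

Let $\a_1=1$, $\a_2=\a$ and $\iota'=3-\iota$, so that $\a_\iota/\a_{\iota'}>1$. Choose $\xi_1,\xi_2$ with
\[
\xi_1+\xi_2=1,\qquad \xi_1^3+\xi_2^3=\a_\iota/\a_{\iota'} .
\]
Then $\xi_1\xi_2<0$. In this section,
\[
\ep=1/M,\qquad \s=M^2t,\qquad \th_l=M\xi_lx+\a_{\iota'}M^3\xi_l^3t\quad(l=1,2).
\]
We look for $w=\sum_{\nu\in\mathbb Z^2}w_\nu(x,\s)e^{i\nu\cdot\th}$, where the $w_\nu$ are formal power series in $\ep$. Put
\[
\xi_\nu=\nu_1\xi_1+\nu_2\xi_2,\qquad d^j_\nu=\a_{\iota'}(\nu_1\xi_1^3+\nu_2\xi_2^3)-\a_j\xi_\nu^3 .
\]
With $\mathcal N=(v^2/2,uv)$, the equations are
\be\label{wkb}
\big(iMd_\nu^j+\p_\s-3\a_j\xi_\nu^2\p_x+O(\ep)\big)w^j_\nu=-\ep(i\xi_\nu+\ep\p_x)\mathcal N^j_\nu .
\ee
Here $O(\ep)$ is a differential operator in $x$ with constant coefficients, and it is $O(\ep^2)$ for $\nu=0$.

Call a component \emph{resonant} if $d^j_\nu=0$. Resonant components solve transport equations. They move to the left unless $\nu=0$, because $\xi_1^2\ne\xi_2^2$. The other components are given locally by
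\[
w^j_\nu=-\ep^2\frac{\xi_\nu}{d^j_\nu}\mathcal N^j_\nu+\cdots .
\]
So the series is determined recursively by the initial values of the resonant components.

We use the subscripts $1,2,3$ for $\nu=(1,0),(0,1),(1,1)$, and we put $l'=3-l$. Up to conjugation, the resonant components with $|\nu_1|+|\nu_2|\le2$ are $w_0$, the two \emph{carriers} $w^{\iota'}_1,w^{\iota'}_2$, and the \emph{signal} $w^\iota_3$. The harmonics $(2,1)$ and $(1,2)$ of the component $\iota'$ are not resonant. The speeds
\[
c_l=3\a_{\iota'}\xi_l^2\quad(l=1,2),\qquad c_3=3\a_\iota
\]
are positive and distinct.

Let $f_l,g_l$ be supported in $|x|\le CR$, with $j$-th derivatives $O(R^{C+2j})$. Put $\s_2=\s_1+D/c_3$ and
\[
H_l(x,\s)=f_l\big(x-D+c_l(\s-\s_1)\big)+g_l\big(x+c_l(\s-\s_2)\big).
\]
Choose $\s_1=CD$ so that $H_l(\cdot,0)$ is supported in $x\ge3D$. At $\s=0$ we prescribe
\[
w_0=w_{\rm in}:=\phi^\flat+(W+jay)(\cdot-D),\qquad w^{\iota'}_l=\mu H_l,
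\]
and we set the other resonant components to zero. Here $\phi^\flat$ is any $R^2$-regular function supported in $[-2D,\frac35D]$. We truncate the series at order $\ep^{50}$ and call the result $w^{\rm f}$.

Every product with $\nu\ne0$ contains a factor with $\nu\ne0$. By induction, there is therefore $\s_*=CD$ such that all the $w_\nu$ with $\nu\neq0$ vanish for $x\ge-3D$ at $\s=\s_*$. For $\s\le\s_*$, the coefficients of the series are compactly supported and polynomial in $\mu$ and $a$. Their derivatives of order $m$ are $O(D^CR^{2m})$. We choose $C_3$ so large that all the factors $D^C$ in this section are at most $M^{1/1000}$, and we omit them from the notation $O(\ep^n)$.

The product $H_1H_2$ is supported within distance $O(R)$ of the four vertices of a parallelogram of size $\sim D$. Two opposite vertices are $(D,\s_1)$ and $(0,\s_2)$, and they lie on one characteristic of the signal. Since $c_1,c_2,c_3$ are distinct, the other two vertices are at distance $\gs D$ from that characteristic and from the line $x=D$.

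Let $\mathsf y=y^2$ if $\a>1$, and $\mathsf y=\int_{-\infty}^xy^1$ if $\a<1$. This function is supported in $[-R,R]$. Define
\[
\begin{aligned}
\mathsf m(z)&=\int\mathsf y(z-c_3\varsigma)\,f_1\big(z+(c_1-c_3)\varsigma\big)\,f_2\big(z+(c_2-c_3)\varsigma\big)\,d\varsigma,\\
I(x)&=\int\overline{g_1(x+c_1\varsigma)\,g_2(x+c_2\varsigma)}\ \mathsf m(x+c_3\varsigma)\,d\varsigma .
\end{aligned}
\]
A dot will denote the derivative with respect to $w_{\rm in}$ in the direction $y(\cdot-D)$, taken at $j=0$.

\begin{lemma}\label{deriv}
There is a constant $\mathsf K\ne0$ such that, on $[-D,D/2]$,
\[
\dot w_0(\s_*)=2\mathsf K^2\ep^{n_0}\mu^4\,\mathsf J\,e_\iota+O\big(\ep^{n_0+1}\mu^4+\ep^{n_0+2}\mu^2\big).
\]
Here $\mathsf J=-\p_x\im I$ if $\a>1$, and $\mathsf J=\im I$ if $\a<1$.
\end{lemma}

In the proof, ``on the left'' means for $x<D-R$, and ``degree'' means degree in $\mu$. The harmonic $\dot w_0$ contains only even degrees. Its part of degree zero depends locally on $y(\cdot-D)$, so it vanishes on the left. We must therefore compute the order $\ep^{n_0}$, and show that the part of degree two is $O(\ep^{n_0+2})$. We write $y$ and $\mathsf y$ for their translates by $D$.

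\subsection{Proof of Lemma \ref{deriv} for $\a>1$}

Put $\kappa_l=1/((\a-1)\xi_l^2)$ and $\mathsf K=\kappa_1+\kappa_2>0$. From (\ref{wkb}),
\[
u_l=\mu H_l+O(\ep),\qquad v_l=\ep^2\kappa_l(uv)_l+\cdots=O(\ep^2),\qquad v_3=O(\ep^3).
\]
All the other components with $\nu\ne0$ are $O(\ep^4)$. The dotted quantities obey the same bounds, and in addition $\dot u_l=O(\ep^3)$. More precisely,
\[
\begin{aligned}
(\p_\s-c_3\p_x)\dot v_3&=-i\ep^3\mathsf K\,y^2u_1u_2+O(\ep^4),\\
(\p_\s-c_l\p_x)\dot u_l&=-2i\ep^3\xi_l\kappa_l\,v_{\rm in}\,y^2u_l+O(\ep^4).
\end{aligned}
\]
So for $x\le D/2$ we have
\[
\dot v_3=-i\ep^3\mu^2\mathsf K\,\mathsf m\big(x+c_3(\s-\s_2)\big)+O(\ep^4),\qquad \dot u_l=i\ep^3\vartheta_lu_l+O(\ep^4),
\]
where the $\vartheta_l$ are real constants. On the left,
\[
\dot v_l=\ep^2\kappa_l\big(v_0\dot u_l+\overline{u_{l'}}\dot v_3\big)+\ep^2O(\dot w_0)+O(\ep^6).
\]
Inserting this into the equation for the zero harmonic gives $\dot w_0=O(\ep^7)$ and $\dot u_0=O(\ep^8)$ on the left. It also gives
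\[
\p_\s\dot v_0=-2\ep^4\p_x\re\Big(2v_0\sum_l\kappa_l\overline{u_l}\dot u_l+\mathsf K\,\overline{u_1u_2}\,\dot v_3\Big)+O(\ep^8).
\]
The first term does not contribute at order $\ep^7$, since the $\vartheta_l$ are real. Integrating the second term in $\s$ gives the main term of the lemma.

We turn to degree two. There $\dot u_0=O(\ep^9)$, because the term $\overline{v_3}\dot v_3$ has degree at least four. Let $U$ be the part of degree one of $u_l$. Expanding $v_l$ to one more order in (\ref{wkb}), we find
\[
\begin{aligned}
&(\p_\s-c_l\p_x+3i\ep\xi_l\p_x^2+\ep^2\p_x^3)U\\
&\qquad=-i\ep^3\xi_l\kappa_lv_{\rm in}^2U+\ep^4\big(b_1v_{\rm in}^2U_x+b_2(v_{\rm in}^2)_xU\big)+O(\ep^5).
\end{aligned}
\]
The constants $b_1,b_2$ are real, since all the operators in (\ref{wkb}) are $i$ times real polynomials in $-i\p_x$ and $-i\p_\s$.

Put $q=2v_{\rm in}y^2$ and $\vartheta(x)=-\xi_l\kappa_lc_l^{-1}\int_x^\infty q$, and write $\dot U=i\ep^3\vartheta U+\ep^4U^\sharp$. Then
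\[
(\p_\s-c_l\p_x)U^\sharp=b_3\,qU_x+b_4\,q_xU+O(\ep),
\]
with real $b_3,b_4$. Since $\int q_x=0$, on the left we obtain
\[
\dot U=i\ep^3\vartheta_lU+\ep^4\vartheta_l'U_x+O(\ep^5),\qquad \vartheta_l,\vartheta'_l\in\R .
\]
The part of degree two of $\overline{u_l}v_l+\cc$ is a Hermitian expression in $U$, with leading term $2\ep^2\kappa_lv_{\rm in}|U|^2$. The constant phase $\vartheta_l$ drops out of it exactly. The term with $\vartheta'_l$ contributes a multiple of
\[
\ep^8\,\p_x\Big(v_{\rm in}\int_0^{\s_*}\p_x|H_l|^2\,d\s\Big)
\]
to $\dot v_0(\s_*)$. This vanishes on $[-D,D/2]$, because $c_l\p_xH_l=\p_\s H_l$ and the carrier passes through completely. So the part of degree two is $O(\ep^9)$. \qed

\subsection{Proof of Lemma \ref{deriv} for $\a<1$}

Put $\mathsf K=\xi_1/c_1+\xi_2/c_2=1/(3\a\xi_1\xi_2)$. Now $v_l=\mu H_l+O(\ep)$ and $u_3=O(\ep)$. The other $u_\nu$ with $\nu\ne0$ are $O(\ep^2)$, and they are $O(\ep^4)$ if they are resonant. The other $v_\nu$ with $\nu\neq0$ are $O(\ep^3)$. The dotted quantities obey the same bounds. From (\ref{wkb}),
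\[
\dot v_l=i\ep\frac{\xi_l}{c_l}\,\mathsf y\,v_l+O(\ep^2),\qquad (\p_\s-c_3\p_x)\dot u_3=\ep^2\mathsf K\,\mathsf y\,v_1v_2+O(\ep^3).
\]
So for $x\le D/2$ we have $\dot u_3=\ep^2\mu^2\mathsf K\,\mathsf m(x+c_3(\s-\s_2))+O(\ep^3)$.

We claim that $\dot v_l=O(\ep^3)$ on the left. Modulo $\ep^3$, $\dot v_l$ is the variation of the solution $V$ of the linear equation whose right side is $-\ep(i\xi_l+\ep\p_x)(u_{\rm in}V)$. Write
\[
V=\exp\Big(-i\ep\frac{\xi_l}{c_l}\int_x^\infty u_{\rm in}\Big)\tilde V .
\]
Then $\tilde V$ solves the free equation with a right side
\[
\ep^2\big(b_1u_{\rm in}\tilde V_x+b_2(u_{\rm in})_x\tilde V\big)+O(\ep^3),
\]
where $b_1,b_2$ are constants. So, modulo $\ep^3$, the value $V(x,\s)$ depends on $u_{\rm in}$ only through $u_{\rm in}(x)$ and $\int_x^\infty u_{\rm in}$. Since $y$ has mean zero, neither of these varies on the left. This proves the claim.

It follows that, on the left, $\dot u_\nu=O(\ep^4)$ for $\nu\ne0,\pm(1,1)$. Hence $\dot w_0=O(\ep^5)$ and $\dot v_0=O(\ep^6)$ there. With $\mathsf n_l=2\re(\overline{v_l}\dot v_l)$, we have
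\[
\begin{aligned}
\p_\s\dot u_0&=-\ep^2\p_x(\mathsf n_1+\mathsf n_2)+O(\ep^7),\\
(\p_\s-c_l\p_x)\mathsf n_l&=2\ep\xi_l\im\big(\overline{v_1v_2}\,\dot u_3\big)+O(\ep^4).
\end{aligned}
\]
Integrate over $0\le\s\le\s_*$. For $-D\le x\le D/2$, the function $\mathsf n_l$ vanishes at both endpoints. So
\[
\dot u_0(\s_*)=2\ep^3\mathsf K\im\int\overline{v_1v_2}\,\dot u_3\,d\s+O(\ep^6),
\]
which gives the main term.

In degree two we have $\dot v_0=O(\ep^7)$ on the left, because the part of degree one of $\dot u_l$ is $O(\ep^5)$ there. Let $V$ now be the part of degree one of $v_l$. On the left, $V$ and $\dot V=O(\ep^3)$ solve the same equation,
\[
(\p_\s-c_l\p_x)V=-i\ep\xi_l\big(3\a\p_x^2+\b+u_{\rm in}\big)V+O(\ep^2)V .
\]
Put $\mathsf n=2\re(\overline V\dot V)$ and $\mathsf j=\im(\overline V\dot V_x+\overline{\dot V}V_x)$. Then
\[
(\p_\s-c_l\p_x)\mathsf n=6\a\xi_l\ep\,\p_x\mathsf j+O(\ep^5),\qquad(\p_\s-c_l\p_x)\mathsf j=O(\ep^4).
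\]
Integrating in $\s$ gives first $\p_x\int\mathsf j\,d\s=O(\ep^4)$, and then $\p_x\int\mathsf n\,d\s=O(\ep^5)$. So the part of degree two of $\dot u_0(\s_*)$ is $O(\ep^7)$. \qed

\subsection{Proof of Proposition \ref{wire}}

We first choose the envelopes. Take
\[
f_2(x)=\chi_0\Big(\frac{x}{C'R}\Big),\qquad f_1(x)=e^{i\zeta x}f_2(x),\qquad \zeta=\frac{kc_3}{c_1-c_3}.
\]
For large $C'$, on any prescribed interval $|z|\le CR$,
\[
\mathsf m(z)=c_3^{-1}\,\widehat{\mathsf y}(k)\,e^{i\zeta c_1z/c_3},\qquad|\widehat{\mathsf y}(k)|\ge R^{-2}.
\]
Take $g_2(x)=R^2\chi_2(R^2x)$, where $\chi_2\in C_c^\infty$ is real, has integral $1$, and has many vanishing moments. If $g_1$ has $j$-th derivatives $O(R^{C+j})$, Taylor's formula gives
\[
I(x)=c_2^{-1}\,\overline{g_1\big((1-c_1/c_2)x\big)}\ \mathsf m\big((1-c_3/c_2)x\big)+O_{H^3}(M^{-1}).
\]
We can therefore choose such a $g_1$ with $2\mathsf K^2\mathsf J=f'+O_{H^2}(M^{-1})$.

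Next we choose $\phi^\flat$. For $j=0$ we have $w_0(\s_*)=w_{\rm in}+\ep^2\mathcal T(\phi^\flat)$, where $\mathcal T$ is a polynomial map with the bounds described above. Let $\chi$ be a cutoff that equals $1$ near $[-D,D/2]$ and is supported in $[-2D,\frac35D]$. Starting from $\phi$, iterate the map
\[
\phi^\flat\mapsto\phi-\ep^2\chi\mathcal T(\phi^\flat)
\]
twenty-five times. The result satisfies (a), and $w_0(\s_*)=\phi+O(M^{-45})$ on $[-D,D/2]$.

For $j=1$, Lemma \ref{deriv} shows that $w_0(\s_*)$ changes on $[-D,D/2]$ by
\[
a\dot w_0(\s_*)+O(a^2)=\ve\big(f'e_\iota+O(\ep+\ep^2\mu^{-2})\big)+O(M^{-39})=\ve f'e_\iota+O(\ve M^{-1/3}).
\]
Let $\psi_j$ be $w_0(\s_*)$ multiplied by a cutoff that vanishes for $x\le\frac25D$ and equals $1$ for $x\ge D/2$. Then (c) holds. Put $\phi^{\rm c}=w^{\rm f}|_{t=0}-w_{\rm in}$. This function is supported on the carriers and does not depend on $j$. Its $H^{7/9}$ norm is $\ls D^C\mu M^{7/9}$, which gives (b).

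Finally, $w^{\rm f}$ is an $M^{-45}$-solution on $[0,t_2]$, where $t_2=\s_*M^{-2}$. It satisfies $|\p_x^mw^{\rm f}|\ls M^m$ for $m\ge1$. Since $B$ is symmetric, the energy estimate for
\[
\sum_{m\le2}M^{-m}\|\p_x^m(w-w^{\rm f})\|_{L^2}
\]
has growth rate $O(M)$ as long as $\|w-w^{\rm f}\|_{H^2}\le1$. As $Mt_2\le1$, we get $\|(w-w^{\rm f})(t_2)\|_{H^2}\ls M^{-38}$. This proves (d). \qed

\section{Proof of Theorem \ref{main}}\label{Sec, pf}

\subsection{The inductive step}

Let $C_4$ be a large constant, and put $p=30C_1C_3C_4$ and $\ve=R^{-p}$. We say that $(\phi,f)$ has \emph{level} $R$ if both functions are smooth, supported in $[-R,R]$, and satisfy
\[
\|\phi\|_{H^m}+\|f\|_{H^m}\le R^{m+1}\qquad\text{for }0\le m\le\lceil p\rceil+10 .
\]
For $j\in\{0,1\}$, we say that $w$ is of \emph{type} $j$ for $(\phi,f,R)$ if it is an $\ve/R$-solution on an interval $[0,T']$ and
\[
\|w(0)-\phi-j\ve f'e_\iota\|_{H^2}\le\ve/R .
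\]

\begin{proposition}\label{step}
Let $(\phi,f)$ have level $R$, with $R$ large. There are $R_+\ge R^2$, a pair $(\phi_+,f_+)$ of level $R_+$, and a time $t_+\le1/R$ with the following properties.
\begin{itemize}
\item[(a)] $\|\phi_+-\phi\|_{H^s}\le1/R$.
\item[(b)] If $w_+$ is of type $j$ for $(\phi_+,f_+,R_+)$ on $[0,T']$, with $T'>t_+$, then there is $w$ of type $j$ for $(\phi,f,R)$ on $[0,T'-t_+]$ such that
\[
\sup_t\|w_+(t_++t)-w(t)\|_{L^2(-R,R)}\le\ve/R .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Replace $\phi$ and $f$ by their images under $\chi_0(x/R)P_{R^2}$. This changes them by $O(\ve R^{-3})$ in $H^3$, which is harmless. It makes them $R^2$-tame with absolute constants, so the size required of $R$ below does not depend on the pair.

\emph{Step 1: parameters.} Let $N=R^{C_4}$ and $R_1=N^{C_1}$. Define $D,M,a$ as in Proposition \ref{wire}, with $R_1$ in place of $R$. Then $M^{-30}=\ve$. Put
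\[
R_+=M^{C_5},\qquad \ve_+=R_+^{-p},
\]
where $C_5$ is fixed below. Apply Proposition \ref{amp} to $(\ve_+,a)$, with $n$ and $K$ so large that $N^{-n}\le\ve_+$ and $N^{-K}\le\ve_+R_+^{-2}$. This is legitimate because $C_1$ does not depend on $n$ or $K$. We obtain $t_1,W_0,W_1,y$, and a profile, which we call $f_1$.

Now apply Proposition \ref{wire} to $\phi,f,W_0(t_1),y$. We obtain $t_2,\phi^\flat,\phi^{\rm c},\psi_j$. Put $t_+=t_1+t_2$.

\emph{Step 2: the new data.} Let $w^\flat$ and $w^{\rm c}$ be the exact solutions on $[0,t_1]$ that equal $\phi^\flat$ and $\phi^{\rm c}$ at time $t_1$. We have $\|\phi^\flat\|_{H^4}\ls R^5$ and $t_1\le R^{-\g C_4/2}$. For large $C_4$, Lemma \ref{local} gives
\[
\|w^\flat\|_{\LL}\ls R^5\le N^{\g/5},\qquad \|w^\flat(0)-\phi\|_{H^1}\le R^{-2},
\]
and
\[
\|w^{\rm c}\|_{\LL}+\|w^{\rm c}(0)\|_{H^{7/9}}\ls M^{-1/50}.
\]

We localize both solutions, with errors $O(N^{-K})$. For $w^\flat$ we use Lemma \ref{cut} with $\Xi_1=R_1^{2C_0}$. Since $\Xi_1^5\le D$, we get an approximate solution supported in $[-3D,\frac7{10}D]$. For $w^{\rm c}$ we use Lemma \ref{cut} with $\Xi=M^{C_0}$. By Lemma \ref{kato}, applied backward in time, $w^{\rm c}$ is exponentially small in $D$ for $x\le\frac52D$. So we may also cut it off near $x=2D$, and we get an approximate solution supported in $[2D,M^C]$.

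Let $r$ be the sum of these two pieces. Then $\|r\|_{\LL}\le N^{\g/4}$. The support of $r$ is disjoint from that of $W_j(\cdot-D)$, so $W_j(\cdot-D)+r$ is an $O(N^{-K})$-solution. Define
\[
\phi_+=W_0(0,\cdot-D)+r(0),\qquad f_+=f_1(\cdot-D).
\]
These functions are $M^C$-tame, where $C$ does not depend on $C_5$. So they have level $R_+$ if $C_5$ is large. Since $s<\frac79$, part (a) follows from the bounds above and Proposition \ref{amp}(a).

\emph{Step 3: amplification and transfer.} Let $w_+$ be of type $j$. We apply Proposition \ref{amp}(d), translated by $D$, with $M^C$ in place of $R$ and with $\delta=2\ve_+/R_+$. For large $C_5$ this gives
\[
\big\|w_+(t_1)-W_j(t_1,\cdot-D)-r(t_1)\big\|_{H^2}\le M^Ca/R_+\le M^{-41}.
\]
So Proposition \ref{wire}(d) applies from time $t_1$ on, and
\[
\|w_+(t_+)-\phi-j\ve f'e_\iota-\psi_j\|_{H^2(x>-D)}\le\ve M^{-1/4}.
\]

\emph{Step 4: removing the other waves.} Let $\chi_-$ vanish for $x\le-D$ and equal $1$ for $x\ge-D/2$. Let $w'$ solve
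\[
\E(w')=\E(w_+),\qquad w'(t_+)=\chi_-w_+(t_+).
\]
Both functions are $O(R_1)$ in $L^2$, and $D\ge R_1^{10}$. By Lemma \ref{kato},
\[
\|(w_+-w')(t)\|_{L^2(-R,R)}\le e^{-D/4}\qquad\text{for }t\ge t_+ .
\]
The function $w'(t_+)$ is within $O(\ve M^{-1/4})$ in $H^2$ of $\phi+j\ve f'e_\iota+\psi_j$. The latter is $R_1^2$-regular and vanishes on $[R_1,\frac25D]$. Let $\chi_+$ equal $1$ for $x\le D/5$ and vanish for $x\ge D/4$, and put
\[
w(t)=\chi_+P_{\Xi_1}w'(t_++t).
\]
We have $\Xi_1^{10}\le D^2\le M^{1/8}$. So by Lemma \ref{cut}, the residual of $w$, the error in its initial datum, and its distance from $w'(t_++\cdot)$ on $(-R,R)$ are all $O(\ve M^{-1/8})$. This proves (b).
\end{proof}

\subsection{Conclusion}

Fix $\phi_0\in C_c^\infty(\R;\R^2)$ and a nonzero $f_0\in C_c^\infty(\R)$. Let $z$ solve the equation linearized at $\Phi_t(\phi_0)$, with $z(0)=f_0'e_\iota$. Then $z(T_0)\ne0$, so there is $g\in C_c^\infty(\R;\R^2)$ with $\int z(T_0)\cdot g=1$.

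For large $R_0$, the pair $(\phi_0,f_0)$ has level $R_0$, and $g$ is supported in $(-R_0,R_0)$. Put $\ve_0=R_0^{-p}$. By the energy estimate, any $w$ of type $j$ for $(\phi_0,f_0,R_0)$ satisfies
\be\label{first}
w(t)=\Phi_t(\phi_0)+j\ve_0z(t)+O_{L^2}(\ve_0/R_0),
\ee
with a constant that does not depend on $R_0$.

Iterating Proposition \ref{step} gives pairs $(\phi_k,f_k)$ of level $R_k\ge R_{k-1}^2$. The $\phi_k$ converge in $\sH^s$ to some $\phi$ with $\|\phi-\phi_0\|_{H^s}\le2/R_0$. Moreover, $\ve_kf_k'\to0$ in $H^1$, where $\ve_k=R_k^{-p}$. Let $\tau_k$ be the sum of the first $k$ times $t_+$. It increases to a limit $\tau_\infty\le2/R_0$. For $0\le\vartheta\le1$, put
\[
F_k(\vartheta)=\int\Phi_{T_0}\big(\phi_k+\vartheta\ve_kf_k'e_\iota\big)\cdot g\,dx .
\]
For $\vartheta=j\in\{0,1\}$, the exact solution in this formula is of type $j$ at level $R_k$. Applying Proposition \ref{step}(b) $k$ times and then (\ref{first}), we find
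\[
F_k(j)=\int\Phi_{T_0-\tau_k}(\phi_0)\cdot g\,dx+j\ve_0\int z(T_0-\tau_k)\cdot g\,dx+O(\ve_0/R_0).
\]
The first integral converges as $k\to\infty$, and the second is $1+O(1/R_0)$. So if $R_0$ is large, there is an interval $J$ of length $\ve_0/2$ that lies between $F_k(0)$ and $F_k(1)$ for all large $k$.

Each $F_k$ is continuous. Hence, for $\ell\in J$ and large $k$, there is $\vartheta_k\in[0,1]$ with $F_k(\vartheta_k)=\ell$. The data $\phi_k+\vartheta_k\ve_kf_k'e_\iota$ converge to $\phi$ in $\sH^s$. Since $\phi_0$ is arbitrary and $R_0$ is arbitrarily large, the limits $\phi$ obtained in this way are dense. \qed

\subsection{Proof of Corollary \ref{cor}}

Part (a) follows from Theorem \ref{main} and the local theory of \cite{Oh09, YZ22, YLZ23}.

For (b), fix $\ell\in J$ and consider the smooth solutions given by Theorem \ref{main}. Since $s\ge0$, they are bounded in $L^\infty(0,T_0;L^2)$. The computation in Lemma \ref{kato}, with a bounded increasing weight, bounds them in $L^2(0,T_0;H^1_{\rm loc})$. By the Aubin-Lions lemma, a subsequence converges in $L^2_{\rm loc}$ and in $C([0,T_0];H^{-1}_{\rm loc})$. The limit $w$ is a weak solution with datum $\phi$, and $\int w(T_0)\cdot g=\ell$. Different values of $\ell$ give different solutions. \qed

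\end{document}
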